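# Brown Measure Law for Non-Normal Gramians and Control Energy of Directed Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, on the exponential scale, the spectrum of the controllability Gramian of a linear system with $N$ states, $m=\alpha N$ random inputs and time horizon proportional to $N/m$, as $N\to\infty$ and then $\alpha\to0$. The state matrix may be non-normal, non-diagonalizable and unstable. The limit is described by a constrained equilibrium problem for its Brown measure. In particular, the control energy is $\exp((L+o(1))N/m)$, where $L$ is twice the maximum of a logarithmic potential. For May's random network model we compute $L$ in closed form and show that no choice of driver nodes improves it.

## 1. Introduction

The least input energy that steers the system $x_{t+1}=Ax_t+Bu_t$ from the origin to a target $y$ in $T$ steps is $y^*W^{-1}y$, where

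$$W=\sum_{t=0}^{T-1}A^tBB^*(A^*)^t\tag{1.1}$$

is the controllability Gramian. The *control energy* $1/\lambda_{\min}(W)$ is the price of the hardest unit target. In network control, $A$ is an $N\times N$ weighted adjacency matrix and $B$ selects $m$ driver nodes. A few drivers often suffice for controllability, but the energy can be prohibitive.

Yan et al. [28] proposed, on numerical evidence, that the energy grows like $e^{N/m}$. Pasqualetti, Zampieri and Bullo [19] and Olshevsky [18] proved exponential lower bounds in terms of the location of the eigenvalues. Their bounds for non-normal $A$ involve the condition number of the eigenvector matrix. For directed random networks this number diverges with $N$, and the bounds are empty when $m$ is a fixed fraction of $N$.

The condition number cannot simply be dropped. The shift matrix has all its eigenvalues at zero, yet its Gramian with one input can be the identity. Olshevsky [18] asked for bounds at longer horizons and for a better account of how eigenvalues govern the energy.

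### 1.1 Main Contributions

We answer these questions when $m/N$ is a small constant. The object that governs the energy is the *Brown measure* of the state matrix, the version of its eigenvalue distribution that is stable under small perturbations. Theorem 2.2 gives the limiting distribution of the logarithms of the eigenvalues of $W$ for Gaussian inputs, together with a matching determinant bound for all inputs. Theorem 2.3 gives the exact exponent of the control energy. No condition number and no power of $N$ enters these results.

We then treat random networks. Theorem 2.4 proves the exponential law with its exact constant, both for a fixed set of drivers and for the best set. The result for a fixed set extends to sparse networks with non-Gaussian weights.

### 1.2 Notation

We write $\mathbb T$ for the unit circle and $d\zeta$ for normalized arc length on it. A compactly supported finite measure $\nu$ has mass $|\nu|$, potential $U^\nu(z)=-\int\log|z-w|\,d\nu(w)$ and energy $I(\nu)=\int U^\nu d\nu$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The orthogonal projection onto a subspace $V$ is $\Pi_V$, and $\Delta$ is the Vandermonde determinant. Throughout,

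$$m=\lfloor\alpha N\rfloor,\qquad n=1/\alpha,\qquad T=\lfloor\theta n\rfloor .$$

A *Gaussian input matrix* has independent real $\mathcal N(0,1/N)$ entries. "With high probability" refers to $N\to\infty$ at fixed $\alpha$. We write $X\rightsquigarrow x$ if, for every $\varepsilon>0$ and all sufficiently small $\alpha$, $|X-x|\le\varepsilon$ with high probability.

### 1.3 Organization

Section 2 states the results and Section 3 discusses earlier work. Section 4 studies the equilibrium problem. Sections 5, 6 and 7 prove Theorems 2.2, 2.3 and 2.4, and Section 8 concludes. Appendix A states the published results that we use.

## 2. Main Results

### 2.1 The Equilibrium Problem

Let $\mu$ be a compactly supported probability measure on $\mathbb C$ with continuous potential. For $\theta>0$ and $L\in\mathbb R$, define

$$\Phi(L)=\max\big\{L|\nu|-I(\nu+\sigma):\ 0\le\nu\le\mu,\ \ \sigma\ge0\text{ on }\mathbb T,\ \ |\nu|+|\sigma|=\theta\big\}.\tag{2.1}$$

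This is a convex function of $L$. For $\theta>1$, let $\sigma_\theta$ minimize $I(\mu+\sigma)$ among measures of mass $\theta-1$ on $\mathbb T$, and put

$$h_\theta=U^{\mu+\sigma_\theta}-\min_{\mathbb T}U^{\mu+\sigma_\theta},\qquad L_\theta=2\max_{\operatorname{supp}\mu}h_\theta .\tag{2.2}$$

By (P2) in Appendix A, $h_\theta$ is continuous and vanishes on $\operatorname{supp}\sigma_\theta$.

**Proposition 2.1 (Main Properties).** *Let $\theta>1$.*

*(a) $\Phi(L)=L-I(\mu+\sigma_\theta)$ for $L\ge L_\theta$, and $\Phi(L)>L-I(\mu+\sigma_\theta)$ for $L<L_\theta$.*

*(b) $\limsup_{\theta'\uparrow\theta}L_{\theta'}\le L_\theta$.*

*(c) If $\operatorname{supp}\mu$ meets the closed unit disk, then $L_\theta\ge0$.*

*(d) If $\operatorname{supp}\mu$ lies in the open unit disk, then for all large $\theta$ the function $h_\theta$ agrees on the disk with the Green potential*

$$G^\mu(z)=\int\log\Big|\frac{1-z\bar w}{z-w}\Big|\,d\mu(w).$$

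### 2.2 Assumptions

We consider deterministic matrices $A=A_N\in\mathbb C^{N\times N}$ with the following properties.

- **(C1) Boundedness.** $\|A_N\|\le R$ for some $R\ge1$.
- **(C2) Convergence.** The normalized trace of every word in $A_N,A_N^*$ converges to the trace of the same word in $a,a^*$, where $a$ lies in a II$_1$ factor with trace $\tau$.
- **(C3) Non-concentration.** There are $C_*\ge1$ and $\gamma\in(0,1]$ such that $\tau(\mathbf 1_{[0,s]}(|a-z|))\le C_*s^\gamma$ for all $z\in\mathbb C$ and $s>0$.

From now on $\mu$ is the Brown measure of $a$, defined by $U^\mu(z)=-\tau(\log|a-z|)$. By (C3), $U^\mu$ is the uniform limit of $-\frac12\tau\log(|a-z|^2+s^2)$ as $s\to0$, so it is continuous.

Condition (C2) always holds along a subsequence. Some condition like (C3) is needed, because an eigenspace of dimension greater than $m$ makes $W$ singular. It holds whenever $a$ contains a free circular summand, by (E1). The shift matrices also satisfy all three conditions. Their Brown measure is uniform on $\mathbb T$, so $L_\theta=0$, which explains the example in the introduction.

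### 2.3 Brown Measure Law

Define the regularized log-determinant

$$F(L)=\frac\alpha N\log\det\big(1+e^{Ln}W\big).$$

**Theorem 2.2 (Spectrum of the Gramian).** *Assume (C1)–(C3), and let $\theta,\varepsilon>0$ and $L\in\mathbb R$. For every sufficiently small $\alpha$ there is $c>0$ such that, for all large $N$:*

*(i) $F(L)\le\Phi(L)+\varepsilon$ for every $B\in\mathbb C^{N\times m}$ with $\|B\|\le3$;*

*(ii) $\mathbb P(F(L)<\Phi(L)-\varepsilon)\le e^{-cN^2}$ for a Gaussian input matrix $B$.*

*Consequently, for Gaussian $B$ and every $L$ at which $\Phi$ is differentiable,*

$$\frac1N\#\{i:\lambda_i(W)>e^{-Ln}\}\rightsquigarrow\Phi'(L).$$

**Theorem 2.3 (Control Energy).** *Assume (C1)–(C3), let $\theta>1$, and suppose that $\operatorname{supp}\mu$ meets the closed unit disk. For Gaussian $B$,*

$$\alpha\log\frac1{\lambda_{\min}(W)}\rightsquigarrow L_\theta .$$

*If moreover $\|A_N^t\|\le C\rho_0^t$ for some $\rho_0<1$ and all $N,t$, then the same holds for $T=\infty$, with limit $2\max_{\operatorname{supp}\mu}G^\mu$.*

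The proofs show that the smallness required of $\alpha$ depends on the sequence $A_N$ only through $a$ and the constants above. Part (i) and Proposition 2.1(a) also give a bound for *every* input matrix with $\|B\|\le3$: the energy is at least $\exp((I(\mu+\sigma_\theta)-o(1))N/m)$.

The argument has three parts.

1. For the upper bound on $F$, we compare $W$ with a weighted Bergman kernel evaluated at $A$. The invariant subspaces of Haagerup and Schultz show that this comparison loses nothing on the exponential scale.
2. For the lower bound, we put $A$ in triangular form and observe that deleting its off-diagonal part can only decrease the expected Gramian determinant, once the inputs are taken complex. Gaussian concentration then removes the expectation.
3. These two bounds control all but a small fraction of the eigenvalues. To reach $\lambda_{\min}$, we keep a few inputs in reserve and use them to halve the number of exceptional eigenvalues repeatedly.

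### 2.4 Control Energy of Random Networks

Let $X$ be an $N\times N$ matrix with independent $\mathcal N(0,1/N)$ entries. For $\kappa\in[0,1]$, put

$$J=\tfrac12\sqrt{1+\kappa}\,(X+X^\top)+\tfrac12\sqrt{1-\kappa}\,(X-X^\top).$$

Thus $J_{ij}$ and $J_{ji}$ have variance $1/N$ and correlation $\kappa$. For a set $S$ of driver nodes, let $B_S$ consist of the corresponding coordinate vectors, and let $\mathcal E(S)=1/\lambda_{\min}(W)$. We consider two models.

**Continuous time** (May's model [17]). Here $A=J-\beta$ with $\beta>1+\kappa$, and $W=\int_0^\infty e^{tA}B_SB_S^\top e^{tA^\top}dt$. Set

$$\mathcal L=2\operatorname{arsinh}\beta+2\beta\big(\sqrt{1+\beta^2}-\beta\big).$$

**Discrete time.** Here $\kappa=0$, $A=\rho J$ with $\rho>0$, and $W$ is given by (1.1) with $\theta>1$. Set

$$\mathcal L=\begin{cases}1-2\log\rho,&\rho\le1,\\ \rho^{-2},&\rho\ge1.\end{cases}$$

**Theorem 2.4.** *In both models, for any deterministic sets $S$ of $m$ nodes,*

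$$\alpha\log\mathcal E(S)\rightsquigarrow\mathcal L\qquad\text{and}\qquad\alpha\log\min_{|S'|\le m}\mathcal E(S')\rightsquigarrow\mathcal L .$$

*The first limit persists when $J$ is replaced by a real matrix $\tilde J$ with zero diagonal whose pairs $(\tilde J_{ij},\tilde J_{ji})$, $i<j$, are independent, centered, bounded by $o(\log^{-2}N)$, and have the same covariance as those of $J$.*

#### 2.4.1 Interpretation

In May's model the exponent does not depend on $\kappa$, although the spectrum changes from a disk to an interval as $\kappa$ increases. In discrete time, the law $e^{N/m}$ holds with constant exactly one at the critical gain $\rho=1$. The last statement of the theorem covers Erdős–Rényi networks with random signs and mean degree much larger than $\log^4N$.

#### 2.4.2 The Whole Spectrum

Let $\mu$ be uniform on the disk of radius $\rho\le1$, and let $\theta>1$. For $x\in(0,1)$, take $\nu$ to be $\mu$ restricted to the outer annulus of mass $x$, and take $\sigma$ uniform. Put

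$$L(x)=x(1-2\log\rho)+(1-x)\log(1-x).$$

The potential $U^{\nu+\sigma}$ vanishes on $\mathbb T$, equals $L(x)/2$ on the inner disk, and is smaller on the annulus. By (P1), this pair is optimal in (2.1) at $L=L(x)$. Hence the eigenvalue of rank $\lfloor xN\rfloor$, counted from the top, satisfies $-\alpha\log\lambda\rightsquigarrow L(x)$.

## 3. Related Work

### 3.1 Energy of Network Control

The law proposed in [28] was tested on model and real networks, and it comes without a constant. Lindmark and Altafini [16] studied circular and elliptic spectra numerically. The bound in [19] uses a disk containing part of the spectrum, and the main bound in [18] uses logarithmic capacity at the shortest possible horizon. Both are one-sided. Limiting Gramian spectra of random systems have been computed when every node is driven [13, 21], a regime with no exponentially small eigenvalues.

### 3.2 Lyapunov Equations and Block Krylov Matrices

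Upper bounds on Gramian eigenvalues through rational approximation are classical; see [4]. Baker, Embree and Sabino [2] showed that the standard bounds can misrepresent the effect of non-normality. Constrained equilibrium problems originate with Rakhmanov [22] and Dragnev and Saff [12]. Beckermann and Gryson [3] applied them to the ADI method for matrix equations. Their work is the closest antecedent of (2.1).

In the other direction, Peng and Vempala [20] and Chen et al. [11] bound the least singular value of a Gaussian block Krylov matrix of a symmetric matrix. These bounds depend on eigenvalue gaps and on the dimension, and they do not identify the exponent. To our knowledge, no matching upper and lower bounds were known for directed networks.

### 3.3 Brown Measure and Weighted Polynomials

We rely on the invariant subspace theorem of Haagerup and Schultz [15] and on Śniady's regularization theorem [26]. Comparing two norms on polynomials through a doubly orthogonal basis is a standard device of weighted potential theory [5, 23]. Lemma 5.1 transfers this device to a non-normal operator.

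## 4. Properties of the Equilibrium Problem

Let $\mathcal D=\{|z|\le R+1\}$. Let $\mathcal K$ be the compact convex set of pairs $(\nu,\sigma)$ of positive measures on $\mathcal D$ and $\mathbb T$ with total mass $\theta$. By (P1), the function

$$\Psi(\nu,\sigma)=L|\nu|-I(\nu+\sigma)$$

is concave and upper semicontinuous on $\mathcal K$. It vanishes at $(0,\theta\,d\zeta)$.

**Lemma 4.1.** *With the infimum taken over continuous $\varphi\ge0$ on $\mathcal D$,*

$$\Phi(L)=\inf_\varphi\Big\{2\int\varphi\,d\mu+\max_{\mathcal K}\Big[\Psi(\nu,\sigma)-2\int\varphi\,d\nu\Big]\Big\}.$$

*Proof.* The inner maximum is nonnegative, so it may be restricted to the compact convex set $\{\Psi\ge0\}$, on which $\Psi$ is finite. Sion's minimax theorem [25] then exchanges the infimum and the maximum. The infimum of $\int\varphi\,d(\mu-\nu)$ is $0$ if $\nu\le\mu$ and $-\infty$ otherwise. ∎

*Proof of Proposition 2.1.* (a) Let $L\ge L_\theta$ and $\nu\le\mu$. We have $h_\theta\ge0$ on $\mathbb T$, $h_\theta=0$ on $\operatorname{supp}\sigma_\theta$, and $h_\theta\le L/2$ on $\operatorname{supp}\mu$. So (P1) gives

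$$I(\nu+\sigma)-I(\mu+\sigma_\theta)\ge2\int h_\theta\,d\sigma-2\int h_\theta\,d(\mu-\nu)\ge-L(1-|\nu|),$$

and $(\mu,\sigma_\theta)$ is optimal.

If $L<L_\theta$, let $\xi\ne0$ be the restriction of $\mu$ to $\{h_\theta>L/2\}$. Along the feasible path $\big(\mu-t\xi,\ (1+t|\xi|/(\theta-1))\sigma_\theta\big)$, the derivative of $\Psi$ at $t=0$ is $\int(2h_\theta-L)\,d\xi>0$.

(b) Let $v_\theta=U^\mu-h_\theta$, $s=(\theta'-1)/(\theta-1)$ and $M=\max_{\mathbb T}|U^\mu|$. On $\operatorname{supp}\sigma_{\theta'}$,

$$sv_\theta-(1-s)M\le U^\mu=v_{\theta'}.$$

Up to constants, the two ends are negative potentials of measures of equal mass. By (P3), the inequality between them holds everywhere. Hence $h_{\theta'}\le h_\theta+(1-s)(v_\theta+M)$, and we let $s\uparrow1$.

(c) The function $h_\theta$ is superharmonic and nonnegative on $\mathbb T$, so it is nonnegative on the disk.

(d) Let $\hat\mu$ be the measure on $\mathbb T$ with the bounded density $\int\frac{1-|w|^2}{|\zeta-w|^2}\,d\mu(w)$. For large $\theta$, the measure $\sigma=\theta\,d\zeta-\hat\mu$ is positive. On the closed disk, $U^{\hat\mu}(z)=-\int\log|1-z\bar w|\,d\mu(w)$, so $U^{\mu+\sigma}=G^\mu$ there. This vanishes on $\mathbb T$, and (P1) gives $\sigma=\sigma_\theta$. ∎

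## 5. Proof of the Brown Measure Law

Let $K_T(z,w)=\sum_{t<T}(z\bar w)^t$. For $r\le T$,

$$\det[K_T(z_i,z_j)]_{i,j\le r}=\sum_{|S|=r}\big|\det[z_i^t]_{i\le r,\,t\in S}\big|^2=\frac1{(T-r)!}\int_{\mathbb T^{T-r}}|\Delta(z,\zeta)|^2\,d\zeta,\tag{5.1}$$

where $S\subset\{0,\dots,T-1\}$. The first equality is the Cauchy–Binet formula. The second follows by expanding $\Delta$ along its first $r$ rows and using the orthonormality of monomials on $\mathbb T$.

### 5.1 Weighted Polynomials of a Non-Normal Operator

Fix a continuous $\varphi\ge0$ on $\mathcal D$. Let $g_1,\dots,g_T$ be an orthonormal basis of the polynomials of degree less than $T$ in $L^2(\mathcal D,e^{-2n\varphi}d^2z)$, and put

$$H(a)=\sum_jg_j(a)g_j(a)^*.$$

**Lemma 5.1.** $\displaystyle\limsup_{n\to\infty}\frac1n\,\tau\log(1+H(a))\le2\int\varphi\,d\mu.$

*Proof.* Fix $\delta>0$. Choose $r\le1/5$ such that $\varphi$ oscillates by at most $\delta$ on disks of radius $5r$ centered in $\operatorname{supp}\mu$. Up to a null set, partition $\operatorname{supp}\mu$ into finitely many Borel cells $C_l$ of positive measure, with $C_l$ within distance $r$ of a point $z_l\in\operatorname{supp}\mu$. Order the cells so that $\varphi(z_l)$ is nondecreasing, and let $x_p=\mu(C_1\cup\dots\cup C_p)$. In this proof, constants $C$ may depend on these choices but not on $n$.

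*Step 1: one cell.* Let $P_l$ be the projection given by (B2) for the set $\mathbb C\setminus C_l$. Put $Q_l=1-P_l$ and $X_l=Q_l(a-z_l)Q_l$. Then $Q_l(a-z_l)^j=X_l^j$, with $X_l^0=Q_l$, and the Brown measure of $X_l$ lies in $\{|z|\le r\}$. By (B3), there are projections $q_{l,j}\le Q_l$ with

$$\|q_{l,j}X_l^j\|\le(2r)^j,\qquad \tau(Q_l-q_{l,j})\to0\quad(j\to\infty).$$

Let $k=\lceil\delta n/\log(R/r)\rceil$, and let $q_l$ be the meet of $Q_l$ and the $q_{l,ik}$ for $1\le i\le T/k$. The number of these projections is bounded, so $\tau(Q_l-q_l)\to0$ as $n\to\infty$. For $j=ik+j'<T$ with $0\le j'<k$,

$$\|q_l(a-z_l)^j\|\le(2r)^{ik}(2R)^{j'}\le(2r)^je^{\delta n}.$$

Let $g$ be one of the basis polynomials. The sub-mean value inequality gives $|g|\le Ce^{n(\varphi(z_l)+\delta)}$ on $\{|z-z_l|\le4r\}$. Expanding $g$ around $z_l$ and using Cauchy's estimates yields $\|q_lg(a)\|\le Ce^{n(\varphi(z_l)+2\delta)}$. Therefore

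$$\|H(a)^{1/2}q_l\|\le C\sqrt T\,e^{n(\varphi(z_l)+2\delta)}.\tag{5.2}$$

*Step 2: independence of the cells.* The kernel projection of $Q_1+\dots+Q_p$ is the invariant projection $P=P_1\wedge\dots\wedge P_p$. By (B1), applied inside each corner $P_l$, the Brown measure of $PaP$ gives no mass to $C_1,\dots,C_p$. A second application of (B1) gives $\tau(P)\le1-x_p$.

Hence there is $c>0$ such that, for every $p$, the spectral measure of $Q_1+\dots+Q_p$ gives mass at least $x_p-\delta/2$ to $[c,\infty)$. By the min–max principle, for large $n$ the projection

$$e_p=\mathbf 1_{[c,\infty)}(q_1+\dots+q_p)$$

has trace at least $x_p-\delta$. Summing (5.2) over $l\le p$ gives

$$\|H(a)^{1/2}e_p\|\le C\sqrt T\,e^{n(\varphi(z_p)+2\delta)}.$$

*Step 3: conclusion.* Let $Y=\frac1{2n}\log(1+H(a))$. For every $p$, the spectral measure of $Y$ gives mass at least $x_p-\delta$ to $[0,\varphi(z_p)+2\delta+o(1)]$. Cauchy's formula on $|z|=R+\frac12$ also gives $\|Y\|\le\max\varphi+o(1)$. Comparing quantiles,

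$$\tau(Y)\le\sum_l\mu(C_l)\varphi(z_l)+2\delta+\delta\max\varphi+o(1).$$

The sum is within $\delta$ of $\int\varphi\,d\mu$, and $\delta$ is arbitrary. ∎

### 5.2 Upper Bound

Choose polynomials $f_1,\dots,f_T$ of degree less than $T$ that are orthonormal in $L^2(\mathbb T)$ and orthogonal in the weighted space, where they have norms $s_j$. Take $g_j=f_j/s_j$. The change of basis from monomials is unitary, so

$$W=\sum_jf_j(A)BB^*f_j(A)^*.$$

The matrices $Y_j=(1+H(A))^{-1/2}f_j(A)B$ have $m$ columns and norm at most $3s_j$. With $Y=[Y_1,\dots,Y_T]$, Hadamard's inequality gives

$$\det(1+e^{Ln}W)\le\det(1+H(A))\det(1+e^{Ln}Y^*Y)\le\det(1+H(A))\prod_j(1+9e^{Ln}s_j^2)^m.$$

By (C1) and (C2), $N^{-1}\log\det(1+H(A_N))\to\tau\log(1+H(a))$. Thus

$$\limsup_N\sup_BF(L)\le\alpha\,\tau\log(1+H(a))+\alpha^2\log\prod_j(1+9e^{Ln}s_j^2).\tag{5.3}$$

The $s_j^2$ are the eigenvalues of the weighted Gram matrix of the monomials. Expanding in principal minors and using Andréief's identity and (5.1),

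$$\prod_j(1+9e^{Ln}s_j^2)=\sum_{r=0}^T\frac{(9e^{Ln})^r}{r!\,(T-r)!}\int_{\mathcal D^r}\int_{\mathbb T^{T-r}}|\Delta(z,\zeta)|^2e^{-2n\sum_i\varphi(z_i)}\,d\zeta\,d^2z.$$

The last term of (5.3) is therefore at most

$$\max_{r,z,\zeta}\Big\{L\alpha r+\alpha^2\log|\Delta(z,\zeta)|^2-2\alpha\sum_i\varphi(z_i)\Big\}+O(\alpha).$$

Take maximizers. Along a subsequence $\alpha\to0$ realizing the limit superior, the measures $\alpha\sum\delta_{z_i}$ and $\alpha\sum\delta_{\zeta_j}$ converge to a pair $(\nu,\sigma)\in\mathcal K$. Replace $\log|z-w|$ by its maximum with $-M$. Adding the diagonal terms then costs only $O(\alpha M)$. Letting $\alpha\to0$ and then $M\to\infty$ bounds the limit by $\Psi(\nu,\sigma)-2\int\varphi\,d\nu$.

Lemmas 5.1 and 4.1 now prove Theorem 2.2(i).

### 5.3 Lower Bound

Fix a feasible pair $(\nu,\sigma)$ in (2.1) with finite energy. It suffices to prove (ii) with $\Psi(\nu,\sigma)$ in place of $\Phi(L)$. Since $F\ge0$ and $I(\sigma)\ge0$, we may assume $\nu\ne0$.

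We may also assume that $\sigma\neq0$ has a bounded density. First mix the pair with a small multiple of $(0,\theta\,d\zeta)$, using concavity. Then convolve $\sigma$ with a Poisson kernel. This does not increase $I(\sigma)=\sum_{j\ge1}|\hat\sigma(j)|^2/j$, and it changes $\int U^\nu d\sigma$ arbitrarily little by (P4). Put

$$\bar\nu=\nu/|\nu|,\qquad\bar\sigma=\sigma/|\sigma|,\qquad r=\lfloor|\nu|n\rfloor,\qquad s=T-r,\qquad k=rm.$$

*Step 1: choice of modes.* By (B4), there is $A'=A+o(1)$, in operator norm, whose eigenvalue distribution tends to $\mu$. Since $r\alpha\bar\nu\le\mu$, we can select $k$ eigenvalues $z_1,\dots,z_k$ whose empirical distribution tends to $\bar\nu$. Place them last in a Schur form of $A'$.

After changing these diagonal entries by $o(1)$, we may also assume

$$\liminf_N\frac1{k(k-1)}\sum_{i\ne j}\log|z_i-z_j|\ge-I(\bar\nu).\tag{5.4}$$

Indeed, independent uniform displacements in a disk of radius $\epsilon$ replace $\log|z-w|$, in expectation, by a larger continuous kernel. Choose a realization that does at least as well as the expectation, and let $\epsilon\to0$ slowly.

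Let $E$ consist of the last $k$ Schur vectors. Then $E^*A'=ZE^*$, where $Z$ is upper triangular with diagonal $z_1,\dots,z_k$. If $W'$ is the Gramian of $(A',B)$, interlacing gives

$$\det(1+e^{Ln}W')\ge e^{Lnk}\det(\Gamma\Gamma^*),\qquad\Gamma=[C,ZC,\dots,Z^{T-1}C],\quad C=E^*B.$$

*Step 2: the expected determinant.* The quantity $\det(\Gamma\Gamma^*)$ is the sum of the squared moduli of the maximal minors of $\Gamma$. Each minor is a homogeneous polynomial in the entries of $B$.

For a homogeneous polynomial $p=\sum_\iota c_\iota x^\iota$ of standard real Gaussians, projection onto the top Hermite chaos gives $\mathbb E|p|^2\ge\sum_\iota|c_\iota|^2\iota!$. The right side is the value of $\mathbb E|p|^2$ for standard complex Gaussians. We may therefore take $B$ complex. Then $C$ has independent complex Gaussian entries of variance $1/N$, and distinct monomials in these entries are orthogonal.

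In each minor, keep only the monomials of degree one in every row of $C$. Row $i$ of $\Gamma$ involves only the rows $j\ge i$ of $C$, and the only permutation with $j(i)\ge i$ for all $i$ is the identity. The retained part is therefore the same minor with $Z$ replaced by its diagonal. Its monomials are $\prod_iC_{i,c(i)}$, indexed by maps $c:[k]\to[m]$. Summing over minors by Cauchy–Binet gives

$$\mathbb E\det(\Gamma\Gamma^*)\ge N^{-k}\sum_{c}\ \prod_{l=1}^m\det[K_T(z_i,z_j)]_{i,j\in c^{-1}(l)}.$$

Keep the $k!/(r!)^m\ge(m/e)^k$ maps whose fibers all have size $r$. By Jensen's inequality, for large $N$,

$$\mathbb E\det(\Gamma\Gamma^*)\ge(\alpha/3)^N\exp\big(m\,\mathbb E_S\log\det[K_T(z_i,z_j)]_{i,j\in S}\big),$$

where $S$ is a uniformly random subset of $[k]$ of size $r$.

Now apply Jensen's inequality to (5.1), with the $\zeta_j$ independent of law $\bar\sigma$. The factorial and the bounded density cost $O(n\log n)$ in the logarithm. Using (5.4) and the continuity of $U^{\bar\sigma}$,

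$$\begin{aligned}\liminf_N\mathbb E_S\log\det[K_T(z_i,z_j)]&\ge-r(r-1)I(\bar\nu)-2rs\int U^{\bar\sigma}d\bar\nu-s(s-1)I(\bar\sigma)-O(n\log n)\\&=-n^2I(\nu+\sigma)-O(n\log n).\end{aligned}$$

Altogether,

$$\liminf_N\frac\alpha N\log\mathbb E\det(1+e^{Ln}W')\ge\Psi(\nu,\sigma)-O(\alpha\log n).\tag{5.5}$$

*Step 3: concentration.* The map $M\mapsto\log\det(1+e^{Ln}MM^*)$ on matrices with $N$ rows is $\sqrt{Ne^{Ln}}$-Lipschitz in the Frobenius norm. Hence $\log\det(1+e^{Ln}W')$ is a Lipschitz function of the standard Gaussian matrix $\sqrt NB$, with a constant independent of $N$. By (G1), its expectation is at least $\log\mathbb E\det(1+e^{Ln}W')-O(1)$.

The same Lipschitz bound shows that replacing $A'$ by $A$ changes this expectation by $o(N)$. So $\liminf_N\mathbb EF(L)$ is bounded below by the right side of (5.5). The tail bound in (G1) proves Theorem 2.2(ii).

### 5.4 Counting Eigenvalues

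The convex function

$$\tilde F(L)=\frac1N\sum_i\big(L+\alpha\log\lambda_i(W)\big)_+$$

differs from $F(L)$ by at most $\alpha\log2$. Its left derivative is the fraction of eigenvalues above $e^{-Ln}$. A Gaussian input matrix has norm at most $3$ with high probability, so $\tilde F(L)\rightsquigarrow\Phi(L)$ for every $L$. Comparing difference quotients proves the last assertion of Theorem 2.2. ∎

We record one consequence. Let $\theta>1$ and $L<L_\theta$. If $\lambda_{\min}(W)\ge e^{-Ln}$, then $\tilde F(L_\theta)-\tilde F(L)=L_\theta-L$. By Proposition 2.1(a), this is strictly larger than $\Phi(L_\theta)-\Phi(L)$. Thus, for small $\varepsilon$ and $\alpha$, large $N$, and every $B$ with $\|B\|\le3$,

$$F(L)\ge\Phi(L)-\varepsilon\quad\Longrightarrow\quad\lambda_{\min}(W)<e^{-Ln}.\tag{5.6}$$

## 6. Proof of the Control Energy Exponent

In this section, constants $c,C,C_i$ depend only on $R,C_*,\gamma$.

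### 6.1 Removing Small Eigenvalues

**Lemma 6.1.** *Fix $\epsilon\le1/2$ and $k\in\mathbb N$. For all large $N$, every subspace $V$ with $\dim V\ge\epsilon N$ and every monic polynomial $p$ of degree $j\le k$ satisfy*

$$N^{-1}\|\Pi_Vp(A)\|_F^2\ge\epsilon^{C_0(j+1)}.$$

*Proof.* For fixed $s\in(0,1]$, at most $(C_*s^\gamma+o(1))N$ singular values of $A-z$ lie in $[0,s]$, uniformly in $z\in\mathbb C$. For $|z|\le R+2$ this follows from (C2), (C3) and a finite net. For larger $|z|$ there are no such singular values.

Obtain $X_z$ from $A-z$ by raising all singular values below $s_0$ to $s_0$. Choose $s_0$ so small that this changes $A-z$ by a matrix of rank at most $\epsilon N/(4k)$. Let $q=\lceil\epsilon N/4\rceil$. By Fatou's lemma, the mean logarithm of the $q$ smallest singular values of $X_z$ is asymptotically at least

$$\frac4\epsilon\int_0^{\epsilon/4}\frac1\gamma\log\frac y{C_*}\,dy,$$

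uniformly in $z$. So their geometric mean is at least $(c\epsilon)^{1/\gamma}$ for large $N$.

Let $Y$ be the product of the $X_z$ over the roots of $p$. Since $\|\wedge^qY^{-1}\|$ is submultiplicative, the $q$th smallest singular value of $Y$ is at least $(c\epsilon)^{j/\gamma}$. The matrix $p(A)-Y$ has rank at most $\epsilon N/4$. Hence $p(A)$ has at most $\epsilon N/2$ singular values below $(c\epsilon)^{j/\gamma}$, and $\|\Pi_Vp(A)\|_F^2\ge(\epsilon N/2)(c\epsilon)^{2j/\gamma}$. ∎

**Lemma 6.2.** *Let $\epsilon\le1/2$, $\alpha'\in(0,1)$ and $k=\lceil\epsilon/\alpha'\rceil$. Let $W'$ be the Gramian, with horizon $k$, of a Gaussian input matrix with $\lfloor\alpha'N\rfloor$ columns. If $\dim V\le\epsilon N$, then with high probability, uniformly in $V$, the compression of $W'$ to $V$ has at most $\epsilon N/2$ eigenvalues below $\epsilon^{C_1k}$.*

*Proof.* Start from $V_0=V$. While $\dim V_i\ge\epsilon N/4$, take a new column $b$ and put

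$$X_i=\Pi_{V_i}[b,Ab,\dots,A^{k-1}b],\qquad V_{i+1}=V_i\ominus\operatorname{range}X_i.$$

Given the earlier columns, the conditional mean of $X_i^*X_i$ is the Gram matrix of $\Pi_{V_i}A^j/\sqrt N$, $j<k$, in the Frobenius inner product. By Gram–Schmidt and Lemma 6.1, its determinant is

$$\prod_{j<k}\ \min_{p\text{ monic},\ \deg p=j}N^{-1}\|\Pi_{V_i}p(A)\|_F^2\ \ge\ (\epsilon/4)^{C_0k^2}.$$

The entries of $X_i^*X_i$ are quadratic forms in $b$ whose matrices are bounded independently of $N$. By (G2) and a union bound, with high probability $\det X_i^*X_i\ge\epsilon^{Ck^2}$ at every step. Each step then lowers the dimension by $k$, and the procedure stops before the columns run out.

Let $\Gamma$ consist of the projections onto $V$ of the $d$ vectors $A^jb$ used. Then $\dim V-\epsilon N/4<d\le\epsilon N$, and

$$\det\Gamma^*\Gamma=\prod_i\det X_i^*X_i\ge\epsilon^{Ckd}.$$

With high probability we also have $\|\Gamma\|^2\le\|W'\|\le9kR^{2k}$. For $C_1$ large, these two bounds leave at most $d/4$ eigenvalues of $\Gamma^*\Gamma$ below $\epsilon^{C_1k}$. The claim follows from $\Pi_VW'\Pi_V\succeq\Gamma\Gamma^*$. ∎

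**Lemma 6.3.** *Let $W_0,W'\succeq0$, $0<\eta,\eta'\le1\le M$ and $\|W'\|\le M$. Let $V$ be the spectral subspace of $W_0$ for $[0,\eta)$. If the compression of $W'$ to $V$ has at most $d$ eigenvalues below $\eta'$, then $W_0+W'$ has at most $d$ eigenvalues below $\eta\eta'/(3M)$.*

*Proof.* Let $x=y+v$, where $y\perp V$ and $v$ lies in the spectral subspace of the compression for $[\eta',\infty)$. Such $x$ form a subspace of codimension at most $d$. We have

$$\eta\|y\|^2\le x^*W_0x,\qquad\eta'\|v\|^2\le v^*W'v\le2x^*W'x+2M\|y\|^2.$$

Hence $\|x\|^2\le\frac{3M}{\eta\eta'}\,x^*(W_0+W')x$. ∎

### 6.2 Proof of Theorem 2.3

The lower bound on the energy follows from (5.6) and Theorem 2.2(ii).

For the upper bound, fix $\delta>0$ with $\theta'=(1-\delta)\theta>1$. Fix $L>L_{\theta'}$, which is positive by Proposition 2.1(c), and fix $0<\epsilon\le\delta/4$.

Let $W_0$ be the Gramian of the first $\lfloor(1-\delta)\alpha N\rfloor$ columns of $B$. Its horizon is $T=\lfloor\theta'/((1-\delta)\alpha)\rfloor$. By Theorem 2.2 and Proposition 2.1(a), applied with $\theta'$, for small $\alpha$ the matrix $W_0$ has at most $\epsilon N$ eigenvalues below $e^{-Ln/(1-\delta)}$ with high probability. Put

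$$\epsilon_j=2^{-j}\epsilon,\qquad\alpha_j=\tfrac14\,2^{-j/2}\delta\alpha,\qquad k_j=\lceil\epsilon_j/\alpha_j\rceil.$$

Then $k_j\le T$ for small $\alpha$, and $\sum_j\alpha_j<\delta\alpha$. Let $j_*=O(\log n)$ be the first index with $\epsilon_j\le\alpha_j/8$. From the unused columns, form disjoint batches of sizes $\lfloor\alpha_jN\rfloor$ for $0\le j\le j_*$.

Add the Gramians of the batches $j<j_*$ one at a time, with horizons $k_j$. Each batch is independent of the current exceptional subspace. By Lemmas 6.2 and 6.3, step $j$ reduces the bound on the number of exceptional eigenvalues from $\epsilon_jN$ to $\epsilon_{j+1}N$. It multiplies the threshold by $\epsilon_j^{C_2k_j}$. The total logarithmic loss is

$$C_2\sum_{j<j_*}k_j\log\frac1{\epsilon_j}\le Cn\,\frac\epsilon\delta\log\frac1\epsilon+O(\log^2n).$$

The remaining exceptional subspace lies in the complexification of a real subspace of dimension at most $\alpha_{j_*}N/4$. If $B'$ is the last batch, (G3) shows that the compression of $B'B'^\top$ to this subspace is at least $\alpha_{j_*}/5$ with high probability. Lemma 6.3 then removes all remaining exceptions, with a further loss $O(\log n)$.

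The sum of all these Gramians is dominated by $W$. So, for small $\alpha$ and with high probability,

$$\alpha\log\frac1{\lambda_{\min}(W)}\le\frac L{1-\delta}+C\,\frac\epsilon\delta\log\frac1\epsilon+O(\alpha\log^2n).$$

Let $\alpha\to0$, then $\epsilon\to0$, then $L\downarrow L_{\theta'}$, and finally $\delta\to0$. Proposition 2.1(b) gives the upper bound $L_\theta$.

Now assume the power bound. Then $\operatorname{supp}\mu\subset\{|z|\le\rho_0\}$, and Proposition 2.1(d) gives $L_\theta=2\max_{\operatorname{supp}\mu}G^\mu$ for all large $\theta$. The Gramians with horizons $T$ and $\infty$ differ in norm by $O(\rho_0^{2T})$. For large fixed $\theta$ and small $\alpha$, this is below $e^{-(L_\theta+1)n}$, which proves the second assertion. ∎

## 7. Proof of the Results for Random Networks

### 7.1 The Exponents

By (E1) and (E2), $J$ almost surely satisfies (C1)–(C3) for large $N$.

In discrete time, $\mu$ is uniform on the disk of radius $\rho$, and $\sigma_\theta$ is uniform by symmetry. On that disk,

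$$U^\mu(z)=-\log\rho+\tfrac12\big(1-|z|^2/\rho^2\big),$$

and $U^\mu(z)=-\log|z|$ outside it. The function $h_\theta$ is radially nonincreasing, so $L_\theta=2(U^\mu(0)-U^\mu(1))=\mathcal L$.

In continuous time, let $\hat A=(1+A)(1-A)^{-1}$. The Lyapunov equation $AW+WA^*=-BB^*$ gives

$$(1-A)W(1-A)^*=2\sum_{t\ge0}\hat A^tBB^*(\hat A^*)^t.\tag{7.1}$$

By (E2), $A$ converges strongly to an element $a$ with spectrum in the open left half-plane. So $1-A$ and its inverse are bounded, and $\hat A$ converges strongly to $\hat a=(1+a)(1-a)^{-1}$. Some power of $\hat a$ has norm below $1/2$, which gives the power bound for $\hat A$. Condition (C3) for $\hat a$ follows from

$$\hat a-z=\big((1-z)+(1+z)a\big)(1-a)^{-1}.$$

The first factor is boundedly invertible for $z$ near $-1$. Otherwise it is a shift of $a$ times a scalar bounded away from zero.

By (7.1), (B1) and the conformal invariance of the Green function, the exponent in Theorem 2.3 is twice the maximum of

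$$p(2\beta-\zeta)-p(\zeta)$$

over the ellipse of (E2). Here $p$ is the negative of the potential of the elliptic law. Explicitly,

$$p(x+iy)=\frac{x^2}{2(1+\kappa)}+\frac{y^2}{2(1-\kappa)}-\frac12\quad\text{on the ellipse},$$

$$p(\zeta)=\operatorname{Re}\Big(-\log w+\frac{\kappa w^2}2\Big)\quad\text{outside it},\qquad\zeta=\frac1w+\kappa w,\quad|w|<1.$$

When $\kappa=1$, the term in $y$ is absent. Outside the ellipse, $\partial_xp=\operatorname{Re}w$ and $\partial_yp=-\operatorname{Im}w$. Also $|\operatorname{Im}w|=|y|/(|w|^{-2}-\kappa)\le|y|/(1-\kappa)$. Hence, for $\kappa<1$ and $\zeta=x+iy$ in the ellipse,

$$p(2\beta-\zeta)\le p(2\beta-x)+\frac{y^2}{2(1-\kappa)}.$$

The maximum is therefore attained on the real axis, where the function is concave. Its critical point satisfies $x=-(1+\kappa)w$ and $2\beta-x=1/w+\kappa w$. This gives $w=\sqrt{1+\beta^2}-\beta\in(0,1)$, and the maximum equals

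$$-\log w+\tfrac12(1-w^2)=\operatorname{arsinh}\beta+\beta w=\mathcal L/2.$$

### 7.2 Driver Nodes

We may write $J=OJ_0O^\top$, where $J_0$ is a copy of $J$ and $O$ is an independent Haar orthogonal matrix. Condition on the sequence $J_0$. For each $S$ of size $m$, the matrix $O^\top B_S$ is a Haar-distributed isometry.

A Gaussian input matrix factors as $V(B^\top B)^{1/2}$, where $V$ is a Haar isometry independent of $B^\top B$. For $\alpha<1/4$, the event $\frac14\preceq B^\top B\preceq4$ has high probability by (G3). On this event the Gramians of $B$ and $V$ agree up to a factor $4$. Theorem 2.3 and Section 7.1 thus give $\alpha\log\mathcal E(S)\rightsquigarrow\mathcal L$.

By the same independence, Theorem 2.2(ii) holds for $V$ with failure probability at most $2e^{-cN^2}$. A union bound over at most $2^N$ sets shows that (5.6) applies to all sets of $m$ drivers simultaneously. In continuous time we apply it to $\hat A$ with $\theta$ large, and then use the tail estimate from Section 6.2 and (7.1). Removing drivers only increases the energy, so the statement about the minimum follows.

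### 7.3 Non-Gaussian Weights

Let $q$ be a fixed self-adjoint polynomial in $J$, $J^\top$ and $B_SB_S^\top$. We claim that replacing $J$ by $\tilde J$ changes its spectrum by $o(1)$ in Hausdorff distance, in probability.

The diagonal of $J$ has norm $o(1)$ and may be deleted. For any self-adjoint pencil of fixed block size that is affine in these matrices, apply (U2) with $t=2\log N$. The parameters satisfy $v=O(1)$, $v_*=O(N^{-1/2})$ and $M=o(\log^{-2}N)$. So the spectra of the two pencils are $o(1)$ apart. In particular, $\|\tilde J\|$ is bounded with high probability.

Apply this to the pencils $\mathbf L-\eta\Lambda$ of (U1). If $\eta$ is at distance at least $\epsilon$ from the spectrum of one version of $q$, then it is at distance at least $c(\epsilon)>0$ from that of the other. Taking $\eta$ in a finite grid of mesh much smaller than $c(\epsilon)$ proves the claim.

In discrete time, $W$ is such a polynomial for fixed $\alpha$. In continuous time, strong convergence gives $\|e^{t_0A}\|<1/2$ for some fixed $t_0$. The claim transfers this bound to $\tilde J$ by polynomial approximation. In both ensembles, $W$ is then approximated in norm to any fixed accuracy by one polynomial.

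Hence the two smallest eigenvalues differ by $o(1)$. The Gaussian one is at least $e^{-(\mathcal L+1)n}$ with high probability, so they have the same exponent. This completes the proof of Theorem 2.4. ∎

## 8. Concluding Remarks

When a small fraction of a large system is actuated at random, the Brown measure determines the logarithmic spectrum of the Gramian, including its lower edge. Non-normality affects the exponent only through this measure.

Our limits are iterated. They yield joint limits in which $m/N\to0$ sufficiently slowly, but they give no rate and do not cover bounded $m$. Theorem 2.3 excludes the shortest horizon $\theta=1$. The statement about the best driver set is proved only for Gaussian weights. Networks of bounded degree, including the scale-free examples of [28], remain outside Theorem 2.4.

## Appendix A. Preliminary Results

### A.1 Potential Theory

The first three facts are in [23, Chapters I and II]. All measures are positive and compactly supported.

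**(P1)** The energy is lower semicontinuous on measures on a fixed compact set, and it is convex on measures of fixed mass. If $|\omega|=|\omega_0|$ and $U^{\omega_0}$ is continuous, then $I(\omega)\ge I(\omega_0)+2\int U^{\omega_0}d(\omega-\omega_0)$.

**(P2)** For continuous $Q$ on $\mathbb T$, the functional $I(\sigma)+2\int Q\,d\sigma$ has a unique minimizer among measures on $\mathbb T$ of given positive mass. Its potential is continuous, and $U^\sigma+Q$ equals its minimum over $\mathbb T$ throughout $\operatorname{supp}\sigma$.

**(P3)** If $\sigma$ has finite energy, $|\sigma'|\le|\sigma|$, and $U^\sigma\le U^{\sigma'}+c$ on $\operatorname{supp}\sigma$, then this inequality holds everywhere.

**(P4)** If $U^\mu$ is continuous and $\nu\le\mu$, then $U^\nu$ is continuous. Indeed, $U^\nu$ and $U^{\mu-\nu}$ are lower semicontinuous and have a continuous sum.

### A.2 Brown Measure

Write $\mu_x$ for the Brown measure of $x$. For compressions, it is computed in the corner algebra with its normalized trace.

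**(B1)** [10] If $xP=PxP$ for a projection $P$, and $Q=1-P$, then $\mu_x=\tau(P)\mu_{PxP}+\tau(Q)\mu_{QxQ}$. The measure $\mu_x$ is supported on the spectrum of $x$. If $f$ is holomorphic near the spectrum, then $\mu_{f(x)}=f_*\mu_x$.

**(B2)** [15, Theorem 1.1] For $x$ in a II$_1$ factor and a Borel set $\Omega$, there is a projection $P$ in the factor with $xP=PxP$ and $\tau(P)=\mu_x(\Omega)$. The measures $\mu_{PxP}$ and $\mu_{(1-P)x(1-P)}$ are concentrated on $\Omega$ and on its complement, respectively.

**(B3)** [15, Section 2] As $j\to\infty$, the distribution of $|x^j|^{1/j}$ converges weakly to the law of $|z|$ under $\mu_x$.

**(B4)** [26] Under (C1) and (C2), there are matrices $A_N'$ with $\|A_N'-A_N\|\to0$ whose empirical eigenvalue distributions converge weakly to $\mu_a$. They are obtained by adding a vanishing multiple of a Ginibre matrix.

### A.3 Gaussian Estimates

These facts can be found in [8, 27].

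**(G1)** An $\ell$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\log\mathbb Ee^f\le\mathbb Ef+\ell^2/2$ and $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-t^2/(2\ell^2)}$.

**(G2)** If $b\sim\mathcal N(0,N^{-1}\mathrm{Id})$ and $\|M\|\le M_0$, then $\mathbb P(|b^\top Mb-N^{-1}\operatorname{tr}M|>\epsilon)\le4e^{-cN}$, where $c=c(\epsilon,M_0)>0$.

**(G3)** The singular values of a $p\times q$ standard Gaussian matrix with $p\le q$ lie in $[\sqrt q-\sqrt p-t,\ \sqrt q+\sqrt p+t]$ with probability at least $1-2e^{-t^2/2}$.

### A.4 Elliptic Matrices and Universality

**(E1)** [6, 14] If $c$ is a nonzero circular element that is $*$-free from $x$, the symmetrized law of $|x+c-z|$ is a free convolution with a semicircle law. Its density is bounded uniformly in $z$.

**(E2)** [7, 24] Almost surely, $J$ converges strongly to $\sqrt{1-\kappa}\,c+\sqrt\kappa\,s$, where $c$ and $s$ are free standard circular and semicircular elements. This means that normalized traces and norms of $*$-polynomials converge. The spectrum of the limit is the filled ellipse with semi-axes $1+\kappa$ and $1-\kappa$, and its Brown measure is uniform there. For $\kappa=1$ the Brown measure is the semicircle law, and (C3) holds because its density is bounded.

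**(U1)** [1] For a self-adjoint polynomial $q$, there are a self-adjoint affine pencil $\mathbf L$ and a projection $\Lambda$ such that $q-\eta$ is a Schur complement of $\mathbf L-\eta\Lambda$, relative to a block with polynomial inverse. Hence, for bounded arguments and real $\eta$,

$$c\min\{1,\operatorname{dist}(\eta,\operatorname{sp}q)\}\le\operatorname{dist}(0,\operatorname{sp}(\mathbf L-\eta\Lambda))\le\operatorname{dist}(\eta,\operatorname{sp}q).$$

**(U2)** [9, Theorem 2.6] Let $Z=Z_0+\sum_iZ_i$ be a $d\times d$ self-adjoint matrix, where $Z_0$ is deterministic and the $Z_i$ are independent, centered and of norm at most $M$. Let $G$ be Gaussian with the same mean and covariance. Put $v^2=\|\mathbb E(Z-Z_0)^2\|$ and $v_*^2=\sup\mathbb E|x^*(Z-Z_0)y|^2$, with the supremum over unit vectors. With probability at least $1-de^{-t}$, the Hausdorff distance between the spectra of $Z$ and $G$ is at most

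$$C\big(v_*t^{1/2}+M^{1/3}v^{2/3}t^{2/3}+Mt\big).$$

## References

1. G. W. Anderson. Convergence of the largest singular value of a polynomial in independent Wigner matrices. *Ann. Probab.* 41 (2013).
2. J. Baker, M. Embree and J. Sabino. Fast singular value decay for Lyapunov solutions with nonnormal coefficients. *SIAM J. Matrix Anal. Appl.* 36 (2015).
3. B. Beckermann and A. Gryson. Extremal rational functions on symmetric discrete sets and superlinear convergence of the ADI method. *Constr. Approx.* 32 (2010).
4. B. Beckermann and A. Townsend. On the singular values of matrices with displacement structure. *SIAM J. Matrix Anal. Appl.* 38 (2017).
5. R. Berman and S. Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. *Invent. Math.* 181 (2010).
6. P. Biane. On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46 (1997).
7. P. Biane and F. Lehner. Computation of some examples of Brown's spectral measure in free probability. *Colloq. Math.* 90 (2001).
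8. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
9. T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34 (2024).
10. L. G. Brown. Lidskii's theorem in the type II case. In *Geometric Methods in Operator Algebras*, Longman, 1986.
11. T. Chen, E. N. Epperly, R. A. Meyer, C. Musco and A. Rao. Does block size matter in randomized block Krylov low-rank approximation? arXiv:2508.06486.
12. P. D. Dragnev and E. B. Saff. Constrained energy problems with applications to orthogonal polynomials of a discrete variable. *J. Anal. Math.* 72 (1997).
13. P. Feng. Covariance spectra of random linear systems near instability. arXiv:2610.34920.
14. U. Haagerup and F. Larsen. Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras. *J. Funct. Anal.* 176 (2000).
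15. U. Haagerup and H. Schultz. Invariant subspaces for operators in a general II$_1$-factor. *Publ. Math. IHÉS* 109 (2009).
16. G. Lindmark and C. Altafini. Minimum energy control for complex networks. *Sci. Rep.* 8 (2018).
17. R. M. May. Will a large complex system be stable? *Nature* 238 (1972).
18. A. Olshevsky. Eigenvalue clustering, control energy, and logarithmic capacity. *Systems Control Lett.* 96 (2016).
19. F. Pasqualetti, S. Zampieri and F. Bullo. Controllability metrics, limitations and algorithms for complex networks. *IEEE Trans. Control Netw. Syst.* 1 (2014).
20. R. Peng and S. Vempala. Solving sparse linear systems faster than matrix multiplication. *Proc. SODA* (2021).
21. V. M. Preciado and M. A. Rahimian. Controllability Gramian spectra of random networks. arXiv:1609.04727.
22. E. A. Rakhmanov. Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable. *Sb. Math.* 187 (1996).
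23. E. B. Saff and V. Totik. *Logarithmic Potentials with External Fields.* Springer, 1997.
24. H. Schultz. Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases. *Probab. Theory Related Fields* 131 (2005).
25. M. Sion. On general minimax theorems. *Pacific J. Math.* 8 (1958).
26. P. Śniady. Random regularization of Brown spectral measure. *J. Funct. Anal.* 193 (2002).
27. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
28. G. Yan, G. Tsekenis, B. Barzel, J.-J. Slotine, Y.-Y. Liu and A.-L. Barabási. Spectrum of controlling and observing complex networks. *Nature Physics* 11 (2015).
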